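\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dA}{\mathbf{d}_A}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Bkg}{\mathfrak{BkgG}}

\title{\textbf{On the renormalization freedom of Wick powers of tensor fields: a short proof and a correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khavkine, Melati and Moretti classified the finite renormalizations of Wick powers of tensor fields in locally covariant quantum field theory. We give a short proof that the renormalization coefficients are exactly the homogeneous polynomials in the covariant derivatives of the curvature and of the background fields whose coefficients are smooth equivariant functions of the marginal fields. The proof is one Taylor expansion along a dilation. It needs neither the Peetre--Slov\'ak theorem nor the Thomas replacement theorem.

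One clause of the original theorem goes further and reduces these equivariant functions to polynomial tensors and functions of polynomial invariants. We show by an explicit example that this clause is false. We prove that it holds in general once an arbitrary unit timelike vector is allowed in the formulas, and that it holds as printed when the marginal fields are scalars or enter analytically.
\end{abstract}

\section{Introduction}

\subsection{Wick polynomials}
Powers of a quantum field at a single point must be defined by renormalization. A curved spacetime has no preferred state with which to fix the definition, so one lists the properties that Wick powers should have and asks how far two solutions can differ. The difference is a combination of lower powers with $c$-number coefficients $C_k$. The problem is to classify these coefficients.

Hollands and Wald~\cite{HW1} did so for the scalar field, assuming analytic dependence on the metric and the couplings. Khavkine and Moretti~\cite{KM} replaced analyticity by smoothness under compactly supported variations of the background. Khavkine, Melati and Moretti~\cite[Thm.~6.2]{KMM} then treated arbitrary tensor fields on tensor backgrounds.\footnote{All references to numbered statements of~\cite{KMM}, including the correction made here, are to the arXiv text.} Their proof is the only one we know in this generality. It starts from the Peetre--Slov\'ak theorem, which represents $C_k$ by a function on some open subset of a jet bundle. That subset is enlarged in four stages, using the structure of almost homogeneous functions, several coordinate systems on jets, and the Thomas replacement theorem. The last step uses an extension of theorems of Luna and Richardson that is stated there without proof.

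\subsection{Structure of the work and main results}
Our argument works directly with germs of backgrounds. Combining physical scaling with a dilation of coordinates contracts any germ to a constant one as a parameter $\mu$ tends to $0$. Along this contraction, the scaling axiom makes $C_k$ a power of $\mu$ times a polynomial in $\log\mu$. The smoothness axiom gives it an expansion in pure powers of $\mu$. Comparing the two yields finite order, polynomiality and absence of logarithms all at once. To obtain the expansion we give the Taylor remainder of the germ its own parameters in a finite-dimensional family. This device takes the place of the Peetre--Slov\'ak theorem.

Expanding along a dilation in normal coordinates is an old idea. It is used in~\cite{HW1,HW2} and in the theory of natural tensors~\cite{ABP,Epstein,NS}, and its finite-dimensional form is the homogeneous function theorem~\cite[\S24.1]{KMS}. For another setting in which finite order is deduced from naturality, see~\cite{FH}.

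Theorem~\ref{thm:main}(a,b) gives the vanishing statement, the globally bounded order, the equivariance, the polynomial structure, the universality and the homogeneity asserted in~\cite[Thm.~6.2]{KMM}, together with a converse. Remark~\ref{rem:time} explains the role of the time orientation. The one remaining assertion of that theorem is the following.
\begin{itemize}
\item[$(*)$] $C_k$ is a finite sum of tensors built polynomially from the metric, its inverse, the curvature, the background fields and their derivatives (and the volume form in the oriented case), multiplied by smooth scalars that are locally functions of polynomial invariants of the marginal fields.
\end{itemize}
\emph{We do not prove $(*)$ in general, because it is false.} It fails for one of the models treated in~\cite{KMM} (Proposition~\ref{prop:counter}). Theorem~\ref{thm:main}(c) is a corrected form valid in all cases. Theorem~\ref{thm:main}(d) gives conditions under which $(*)$ holds as printed.

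Section~\ref{sec:geom} fixes the geometry. Section~\ref{sec:wick} recalls the axioms and derives the coefficients $C_k$. Section~\ref{sec:tensor} contains the theorem, its proof and the counterexample. Two short appendices deal with normal coordinates and with invariant theory, the latter being needed only for parts (c) and (d). No result of~\cite{KM,KMM} is assumed.

\section{Geometric setup}\label{sec:geom}

\paragraph{Notations.}
Manifolds are connected and of fixed dimension $n\ge2$, and $\eta=\operatorname{diag}(-1,1,\dots,1)$. A \emph{background} $\bb=(g,t_1,\dots,t_K)$ consists of a Lorentzian metric and covariant tensor fields $t_j$ of ranks $l_j$. \emph{Physical scaling} acts by
\[
\bb_\lambda=(\lambda^{-2}g,\lambda^{s_1}t_1,\dots,\lambda^{s_K}t_K),\qquad \lambda>0,
\]
with fixed $s_j\in\R$. The objects of the category $\Bkg$ are the \emph{background geometries} $(M,\bb)$, with $(M,g)$ time-oriented and globally hyperbolic. Its morphisms are the embeddings with causally convex image that preserve the background and the time orientation. In $\Bkg^+$ the objects are also oriented and the morphisms preserve orientation. We treat the two categories together.

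An orthonormal frame $(e_0,\dots,e_{n-1})$ is \emph{adapted} if $e_0$ is future-directed and, for $\Bkg^+$, the frame is positively oriented. Adapted frames at a point differ by the orthochronous group
\[
G=O^\uparrow(1,n-1)\ \text{ for }\Bkg,\qquad G=SO^\uparrow(1,n-1)\ \text{ for }\Bkg^+ .
\]
A \emph{variation} is a jointly smooth family of background geometries $(M,\bb(s))$, $s\in\R^m$, $m\geq0$, that is independent of $s$ outside a compact subset of $M$.

\begin{defn}
Put $w_j=l_j+s_j$. The field $t_j$ is \textbf{admissible} if $w_j\ge0$ and \textbf{marginal} if $w_j=0$. We write $z$ for the list of marginal fields and $Z$ for the space of their components in a frame.

The \textbf{weight} of $\nabla^rt_j$ is $w_j+r$, and that of $\nabla^rR$ is $r+2$, where $R_{abcd}$ is the Riemann tensor. We write $Y$ for the list of those tensors whose weight is positive. A \textbf{monomial} $Y_I$ is a tensor product of members of $Y$, possibly empty, with factors in a fixed order. Its weight $\operatorname{wt}I$ is the sum of the weights of its factors.
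\end{defn}

From now on all $t_j$ are admissible. There are then finitely many monomials of each weight. Physical scaling takes an adapted frame $(e_a)$ to $(\lambda e_a)$, so it multiplies the frame components of a tensor of weight $a$ in this list by $\lambda^a$ and leaves those of $z$ unchanged.

\section{Wick powers of boson fields}\label{sec:wick}

We recall the setting of~\cite{KMM}. A net $\W$ is a functor from background geometries to unital $*$-algebras, with natural isomorphisms $\sigma_\lambda\colon\W(M,\bb)\to\W(M,\bb_\lambda)$ representing physical scaling. It obeys the time slice axiom, which supplies unital isomorphisms $\tau_s\colon\W(M,\bb(0))\to\W(M,\bb(s))$ for each variation.

A quantum field $\Phi$ assigns a $\W(M,\bb)$-valued distribution to each $(M,\bb)$. It is \emph{locally covariant} if $\W(\chi)\,\Phi(f)=\Phi(\chi_*f)$ for every morphism $\chi$. Scaling acts on fields by
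\[
(S_\lambda\Phi)_{(M,\bb)}(f)=\sigma_\lambda^{-1}\,\Phi_{(M,\bb_\lambda)}(\lambda^nf).
\]

Let $A=(A_1,\dots,A_N)$ be a hermitian locally covariant field with values in $V=\bigoplus_iT^{*\otimes k_i}M$ and with $S_\lambda A_i=\lambda^{d_{A_i}}A_i$. Put $\dA=(d_{A_i})$ and $\mathbf k=(k_i)$. The symmetric power $S^kV$ splits into summands $S^QV$ of multidegree $Q=(q_1,\dots,q_N)$ with $|Q|=k$. Each consists of covariant tensors of rank $\langle Q,\mathbf k\rangle$. The contraction of $S^lV$ with $S^kV^*$ is
\[
v^{\odot l}\cdot\phi^{\odot k}=\tbinom kl\langle v,\phi\rangle^l\phi^{\odot(k-l)} .
\]
If $S^kV^*$ is viewed as a space of polynomials on $V$, this is the operator $\partial_v^l/l!$. Any two contractions therefore commute.

\begin{defn}\label{def:wick}
A family of \textbf{Wick powers} of $A$ consists of locally covariant fields $A^k$, $k\ge0$, smeared with test sections $f$ of $S^kV^*$, with the following properties.
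\begin{enumerate}
\item \textbf{Low powers.} $A^0(f)=(\int f\,dg)\,1$ and $A^1=A$.
\item \textbf{Scaling.} For $f$ of multidegree $Q$, $\lambda^{-\langle Q,\dA\rangle}(S_\lambda A^k)(f)$ is a polynomial in $\log\lambda$, of degree bounded in terms of $Q$.
\item \textbf{Kinematic completeness.} Only multiples of $1$ commute with all $A(f')$.
\item \textbf{Commutator expansion.} $[A^k(f),A(f')]=iA^{k-1}(\Delta(f')\cdot f)$, where $\Delta$ is a given map from test sections of $V^*$ to smooth sections of $V$.
\item \textbf{Smoothness.} For every variation and every state $\omega$ in a distinguished class, the distribution $\omega\circ\tau_s^{-1}\circ A^k_{(M,\bb(s))}$ has a real kernel that is jointly smooth in $(s,x)$.
\end{enumerate}
\end{defn}
As in~\cite{KMM}, the distinguished class is understood to be nonempty and common to the families being compared.

\subsection{General renormalization formula}
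The next lemma is the elementary part of~\cite[Thm.~5.2]{KMM}. The induction goes back to~\cite{HW1}.

\begin{lem}\label{lem:C}
Any two families of Wick powers of $A$ are related by
\begin{equation}\label{eq:ren}
\tilde A^k(f)=\sum_{l=0}^kA^l(C_{k-l}\cdot f),\qquad C_0=1,\quad C_1=0,
\end{equation}
for unique smooth sections $C_k[M,\bb]=\sum_{|Q|=k}C_k^Q[M,\bb]$ of $S^kV$. They satisfy:
\begin{itemize}
\item[\textup{(L)}] $C_k[M,\chi^*\bb']=\chi^*C_k[M',\bb']$ for every morphism $\chi$;
\item[\textup{(S)}] $C_k[M,\bb(s)](x)$ is jointly smooth in $(s,x)$ for every variation;
\item[\textup{(H)}] $\lambda^{-\langle Q,\dA\rangle}C_k^Q[M,\bb_\lambda]$ is a polynomial in $\log\lambda$, of degree bounded in terms of $Q$.
\end{itemize}
Conversely, given a family $A^k$ and coefficients with these properties, \eqref{eq:ren} defines a family of Wick powers.
\end{lem}

\begin{proof}
Suppose $C_0,\dots,C_{k-1}$ have been found, with $k\ge2$, and put
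\[
B(f)=\tilde A^k(f)-\sum_{l=1}^kA^l(C_{k-l}\cdot f).
\]
By Axiom 4 and the commutativity of contractions,
\[
[B(f),A(f')]=i\tilde A^{k-1}(\Delta(f')\cdot f)-i\sum_{l=0}^{k-1}A^l\big(C_{k-1-l}\cdot(\Delta(f')\cdot f)\big)=0 .
\]
So $B(f)$ is a multiple of $1$, by Axiom 3. Applying $\omega\circ\tau_s^{-1}$ and Axiom 5 shows that $B(f)=A^0(C_k\cdot f)$ for a unique kernel $C_k$, which satisfies (S). Each term of $B$ is locally covariant, which gives (L).

The operation $S_\lambda$ takes the field $f\mapsto A^l(C\cdot f)$ to $f\mapsto(S_\lambda A^l)(C[M,\bb_\lambda]\cdot f)$, and $S_\lambda A^0=A^0$. By Axiom 2 and induction, $\lambda^{-\langle Q,\dA\rangle}\int C_k^Q[M,\bb_\lambda]\cdot f\,dg$ is thus a polynomial in $\log\lambda$ of degree bounded independently of $f$. Lagrange interpolation gives (H).

For the converse, the same computations applied to the right side of \eqref{eq:ren} verify the axioms for $\tilde A^k$.
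\end{proof}

\section{Tensor fields and the renormalization of their Wick powers}\label{sec:tensor}

Fix $Q$ with $|Q|=k$, write $C=C_k^Q$, and put
\[
D=\langle Q,\dA+\mathbf k\rangle .
\]
Let $T$ be the space of frame components of $S^QV$.

\paragraph{Preparatory definitions and results.}
By a \emph{germ} we mean a germ $\beta=(g,t_1,\dots,t_K)$ of a background at $0\in\R^n$ with $g(0)=\eta$, oriented and time-oriented so that the standard basis is adapted. The group $G$ acts on germs through its linear action on $\R^n$. For $\mu>0$ define the germ
\begin{equation}\label{eq:dil}
\beta^\mu(x)=\big(g(\mu x),\,\mu^{w_1}t_1(\mu x),\dots,\mu^{w_K}t_K(\mu x)\big).
\end{equation}

\begin{lem}\label{lem:germ}
There is a $G$-equivariant map $c$ from germs to $T$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] If a local diffeomorphism $\chi\colon(\R^n,0)\to(M,x)$ takes the standard basis to an adapted frame, then $c(\chi^*\bb)$ is the list of components of $C[M,\bb](x)$ in that frame.
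\item[\textup{(ii)}] $c$ is smooth along smooth finite-dimensional families of germs.
\item[\textup{(iii)}] $c(\beta^\mu)=\mu^D\pi_\beta(\log\mu)$, where $\pi_\beta$ is a $T$-valued polynomial.
\end{enumerate}
\end{lem}

\begin{proof}
First, $C[M,\bb](x)$ depends only on the background near $x$. Indeed, suppose two geometries $M,M'$ agree, orientations included, on a neighborhood $U$ of $x$. Globally hyperbolic spacetimes have arbitrarily small causally convex neighborhoods of each point~\cite{MS}. Choose one, $U'\subset U$, in $M'$, and then a connected one, $U''\subset U'$, in $M$. A causal curve of $M'$ with endpoints in $U''$ stays in $U'$, hence is a causal curve of $M$, hence stays in $U''$. So $U''$ is a background geometry whose inclusions in $M$ and $M'$ are both morphisms, and (L) applies.

Next let $\beta(s)$ be a smooth family of germs and fix $s_0$. Put
\[
\bb(s)=(\eta,0)+\varphi\,\big(\beta(s)-(\eta,0)\big),
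\]
where $0\le\varphi\le1$ is a cutoff equal to $1$ near $0\in\R^n$. If its support is small and $s$ is near $s_0$, the metric is uniformly close to $\eta$. Its causal vectors then satisfy $|\vec v|\le2|v^0|$, so $\{x^0=0\}$ is a Cauchy surface. Compose the parameter with a smooth map from $\R^m$ into this neighborhood of $s_0$ that is the identity near $s_0$. The result is a variation.

In particular, every germ $\beta$ extends to a geometry $(\R^n,\bb)$, and we set $c(\beta)=C[\R^n,\bb](0)$. The first paragraph shows that $c$ is well defined and satisfies (i), of which equivariance is a special case. Property (ii) follows from (S).

Finally, $\beta^\mu$ is the germ of the pullback of $\bb_\mu$ by $x\mapsto\mu x$. Hence (L) gives $c(\beta^\mu)=\mu^{\langle Q,\mathbf k\rangle}C[\R^n,\bb_\mu](0)$, and (iii) follows from (H).
\end{proof}

In the theorem, a tensor \emph{built from} given tensors is a linear combination of contractions of tensor products of them with $g$ and $g^{-1}$. For $\Bkg^+$ the volume form $\varepsilon$ is also allowed.

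\begin{thm}\label{thm:main}
Let all background fields be admissible, and let $C_k^Q$ be the coefficients relating two families of Wick powers of $A$, over $\Bkg$ or over $\Bkg^+$. Put $D=\langle Q,\dA+\mathbf k\rangle$.
\begin{enumerate}
\item[\textbf{(a)}] If $D<0$, then $C_k^Q=0$.
\item[\textbf{(b)}] For each of the finitely many monomials $Y_I$ of weight $D$ there is a smooth $G$-equivariant map $F_I$, from $Z$ to the linear maps taking tensors of the rank of $Y_I$ to $T$, such that
\begin{equation}\label{eq:main}
C_k^Q[M,\bb](x)=\sum_{\operatorname{wt}I=D}F_I\big(z(x)\big)\,Y_I(x)
\end{equation}
in every adapted frame of every background geometry. The $F_I$ do not depend on $(M,\bb)$.

In particular, $C_k^Q$ is a differential operator of order at most $D$, polynomial in $Y$. It is homogeneous of degree $\langle Q,\dA\rangle$ under physical scaling of its arguments. Conversely, for any choice of such $F_I$, for all $Q$ with $|Q|\ge2$, formulas \eqref{eq:main} and \eqref{eq:ren} turn a family of Wick powers into another.
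\item[\textbf{(c)}] There are finitely many scalars $p_1,\dots,p_a$ built from $z$ and a vector $u$, finitely many tensors $P_\alpha$, each built from $z$, $u$ and one factor $Y_I$ of weight $D$, and functions $\Sigma_\alpha\in C^\infty(\R^a)$, such that
\begin{equation}\label{eq:poly}
C_k^Q[M,\bb](x)=\sum_\alpha\Sigma_\alpha(p_1,\dots,p_a)\,P_\alpha
\end{equation}
for every future-directed unit timelike vector $u$ at $x$. None of these data depends on $(M,\bb)$.
\item[\textbf{(d)}] The vector $u$ can be omitted from \textup{(c)}, so that $(*)$ holds, in each of these cases:
\begin{enumerate}
\item[\textup{1.}] all marginal fields are scalars;
\item[\textup{2.}] the $F_I$ are real-analytic;
\item[\textup{3.}] each function $\langle\theta,F_I(z)\rangle$, with $\theta$ in the dual of the target of $F_I$, is constant on the joint level sets of the $G$-invariant polynomials in $(z,\theta)$.
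\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:time}
In~\cite{KMM} the $C_k$ are tacitly taken to be independent of the time orientation. Under that convention the map $c$ is equivariant under all of $O(1,n-1)$, respectively $SO(1,n-1)$, and the proof below works unchanged with that group as $G$. Formula \eqref{eq:main} then defines a $GL(n)$-equivariant, respectively $GL^+(n)$-equivariant, function of the metric and the other tensors, as asserted there.

The convention does not follow from the axioms. For a marginal covector $z$, take the function equal to $\exp(1/\eta^{ab}z_az_b)$ on one half of the timelike cone and to $0$ elsewhere. It is smooth and invariant under the orthochronous group only, and by (b) it can occur as a coefficient.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are three steps. The first does the work of Steps 1, 3 and 4 of the original proof.

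\paragraph{1. Dilation.}
Write $t_0=g$, $w_0=0$ and $D_+=\max(D,0)$. For $0\le j\le K$, let $m_j\geq0$ be the least integer with $w_j+m_j>D_+$. Given a germ $\beta$, expand
\[
t_j(x)=\sum_{r<m_j}y_{j,r}(x,\dots,x)+\rho_j(x),\qquad \rho_j(x)=O(|x|^{m_j}),
\]
and give $y_{j,r}$ the weight $w_j+r$. The coefficients of weight zero are $\eta$ and the value $z\in Z$ of the marginal fields at $0$. Collect all the others in a vector $y$, which ranges over a fixed finite-dimensional representation of $G$. Let $\beta_{z,y}$ be the polynomial germ with these coefficients, and put
\[
\Phi(z,y)=c(\beta_{z,y}).
\]
By Lemma~\ref{lem:germ}, $\Phi$ is smooth and $G$-equivariant. Let $\Phi_a(z,y)$ be the sum of the terms of weight $a$ in its Taylor series in $y$ at $y=0$. All components of $y$ have positive weight, so $\Phi_a$ is a polynomial in $y$ with coefficients smooth in $z$, and only finitely many $\Phi_a$ with $a\le D_+$ are nonzero. Each $\Phi_a$ is equivariant because $G$ preserves weights.

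Now fix $\beta$, with data $z,y,\rho_j$. By the integral form of the Taylor remainder,
\[
\rho_j(\mu x)=\mu^{m_j}\hat\rho_j(\mu,x),
\]
where $\hat\rho_j$ is smooth near $(\mu,x)=(0,0)$. Also $\hat\rho_0(\mu,0)=0$, since $m_0\ge1$. Consider the smooth finite-dimensional family of germs
\[
\beta(y',\kappa,\mu)=\beta_{z,y'}+\big(\kappa_j\,\hat\rho_j(\mu,\cdot)\big)_{j=0}^K ,
\]
in which $y'$, $\kappa\in\R^{K+1}$ and $\mu$ are \emph{independent} parameters near zero. By Lemma~\ref{lem:germ}(ii), $c$ is a smooth function of them, and at $\kappa=0$ it equals $\Phi(z,y')$. Hence
\[
c\big(\beta(y',\kappa,\mu)\big)=\Phi(z,y')+O(|\kappa|)
\]
uniformly near zero. By \eqref{eq:dil}, $\beta^\mu$ is the member of this family with
\[
y'_{j,r}=\mu^{w_j+r}y_{j,r},\qquad \kappa_j=\mu^{w_j+m_j}=o(\mu^{D_+}).
\]
Taylor's theorem for $\Phi$ and Lemma~\ref{lem:germ}(iii) therefore give, as $\mu\to0^+$,
\begin{equation}\label{eq:compare}
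\mu^D\pi_\beta(\log\mu)=c(\beta^\mu)=\sum_{0\le a\le D_+}\mu^a\,\Phi_a(z,y)+o(\mu^{D_+}).
\end{equation}

If $D<0$, the right side is bounded, so $\pi_\beta=0$ and $c(\beta)=\pi_\beta(0)=0$. This proves (a).

If $D\ge0$, divide \eqref{eq:compare} by $\mu^D$. The terms with $a<D$ must vanish, since the lowest nonzero one would grow faster than any polynomial in $\log\mu$. Thus $\pi_\beta(\log\mu)$ tends to $\Phi_D(z,y)$. A polynomial with a finite limit at $-\infty$ is constant, so
\begin{equation}\label{eq:c}
c(\beta)=\pi_\beta(0)=\Phi_D(z,y)\qquad\text{for every germ }\beta .
\end{equation}

\paragraph{2. Normal coordinates.}
Given an adapted frame at $x\in M$, apply \eqref{eq:c} and Lemma~\ref{lem:germ}(i) in the associated normal coordinates. By Lemma~\ref{lem:normal}, in these coordinates $y=y(z,Y)$ is given by universal contraction formulas that preserve weight.

These formulas make sense, and are equivariant, for arbitrary tensors $Y$ of the appropriate ranks, whether or not they satisfy the Bianchi and Ricci identities. So $\Phi_D(z,y(z,Y))$ is a smooth equivariant map on a full sum of tensor spaces, and it is a polynomial of weight $D$ in $Y$. Separate it according to its degree in each member of $Y$ and polarize. This gives \eqref{eq:main} with smooth equivariant $F_I$.

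A tensor of weight at most $D$ involves at most $D$ derivatives of the background, which bounds the order. Physical scaling multiplies the frame components \eqref{eq:main} by $\lambda^D$ and the frame by $\lambda$. It therefore multiplies the tensor itself by $\lambda^{D-\langle Q,\mathbf k\rangle}=\lambda^{\langle Q,\dA\rangle}$.

Conversely, for equivariant $F_I$ the expression \eqref{eq:main} does not depend on the adapted frame. It satisfies (L) and (S), and we have just checked (H). So Lemma~\ref{lem:C} applies, and (b) is proved.

\paragraph{3. Polynomial tensors.}
Given $u$, choose the adapted frame with $e_0=u$, and apply Lemma~\ref{lem:inv} to each $F_I$ in \eqref{eq:main}. Its first part gives (c), and its second part gives (d).
\end{proof}

Case 1 of (d) covers the scalar field of~\cite{KM}. It also covers the vector field with scalar coupling and the scalar field with its derivatives, treated in Sections 6.1 and 6.2 of~\cite{KMM}. In that case the proof uses no smooth invariant theory at all.

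\subsection{The vector field with tensor curvature coupling}
We now show that $(*)$ fails for the model of~\cite[Sec.~6.1.1]{KMM}. There $n=4$, and the field is a covector $A_a$ with $d_A=0$. The backgrounds are $g$, a scalar $m^2$ of weight $2$, and a marginal symmetric tensor $\xi_{ab}$. For $k=2$ we have $D=2$. (If $\xi$ is allowed to be a general $2$-tensor, use its symmetric part below.)

\begin{prop}\label{prop:counter}
There is a smooth $O(1,3)$-equivariant map $F$ from symmetric $2$-tensors to symmetric $2$-tensors such that $C_2=m^2F(\xi)$ relates two families of Wick powers but is not of the form $(*)$. This holds over both $\Bkg$ and $\Bkg^+$.
\end{prop}

\begin{proof}
Let $\xi_*=dx^0\otimes dx^1+dx^1\otimes dx^0$. The endomorphism $(\xi_*)^a{}_b$ has eigenvalues $i,-i,0,0$. Choose a neighborhood of its characteristic polynomial in which every polynomial has exactly one root within distance $1/2$ of $i$, that root being simple. Let $\varphi(\xi)$ be a smooth function of the characteristic polynomial of $\xi^a{}_b$, compactly supported in this neighborhood, with $\varphi(\xi_*)=1$.

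For $\xi$ with characteristic polynomial in the neighborhood, let $v\in\mathbb C^4$ be an eigenvector for the root near $i$. Extend $\eta$ complex bilinearly. Since $\xi^a{}_b$ is $\eta$-symmetric and the root is not real, $\eta(v,\bar v)=0$. Then $\eta(v,v)\ne0$, for otherwise $\operatorname{Re}v$ and $\operatorname{Im}v$ would span a totally null plane. The normalization $\eta(v,v)=1$ fixes $v$ up to sign, and $v$ is locally smooth in $\xi$. Thus
\[
F(\xi)_{ab}=\varphi(\xi)\,(v_a\bar v_b+\bar v_av_b),
\]
extended by zero, is real, smooth and $O(1,3)$-equivariant. At $\xi_*$ we have $v=(ie_0+e_1)/\sqrt2$, so
\[
F(\xi_*)=dx^0\otimes dx^0+dx^1\otimes dx^1 .
\]

By the converse in Theorem~\ref{thm:main}(b), the choice $C_2=m^2F(\xi)$, with $C_k=0$ for $k>2$, takes \emph{any} family of Wick powers for this field content to another one. The hypotheses are not vacuous: they are met, for instance, by $\W=\mathbb C$, $\Delta=0$ and $A^k=0$ for $k\ge1$.

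Evaluate $C_2$ on Minkowski space with constant $m^2=1$ and $\xi=\xi_*$. The curvature and all derivatives vanish. Whatever its scalar coefficients, an expression of the form $(*)$ is then a linear combination of tensors built from $\eta$, $\varepsilon$ and $\xi_*$. Consider the complex linear map
\[
\Gamma e_0=ie_1,\qquad \Gamma e_1=-ie_0,\qquad \Gamma e_2=e_2,\qquad \Gamma e_3=-e_3 .
\]
It preserves $\eta$, $\varepsilon$ and $\xi_*$, and hence every such combination. But it takes $C_2=F(\xi_*)\neq0$ to its negative.
\end{proof}

The failure is not confined to an exceptional set. Wherever $\varphi(\xi)\ne0$, the complement of the plane spanned by $\operatorname{Re}v$ and $\operatorname{Im}v$ is spacelike and contains a real eigenvector of $\xi$. The product of the reflections in $v$ and in this eigenvector then serves as $\Gamma$.

\begin{rem}
The same example refutes the unproved extension of the Luna--Richardson theorems,~\cite[Prop.~C.7]{KMM}, from which $(*)$ was derived. That proposition says that a smooth invariant $\psi$ agrees with a function $\Sigma_j\circ p$ on each of finitely many open sets that cover the complement of an algebraic hypersurface. Here $p$ lists generating polynomial invariants and each $\Sigma_j$ is smooth on the whole target space of $p$.

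Take two symmetric tensors and $\psi(\xi,\xi')=F(\xi)^{ab}\xi'_{ab}$. On the line $(\xi,\xi')=(\xi_*,sF(\xi_*))$ we have $\psi=2s$, while $\Gamma$ shows that $p$ is even in $s$. By continuity $\psi=\Sigma_j\circ p$ on the closure of the $j$-th open set. These closures cover the whole space, so one of them contains a sequence of points of the line with $0\neq s\to0$, and hence the point $s=0$. Along this sequence $2s=O(s^2)$, a contradiction.
\end{rem}

That polynomial invariants are blind to complex changes of frame is well known; see for example~\cite{HC}. A related failure of smooth factorization is noted in~\cite[Rem.~7.7]{KLS}.

\section{Conclusions}
The renormalization freedom of Wick powers of tensor fields is described exactly by \eqref{eq:main}. The proof rests on the comparison \eqref{eq:compare}, and admissibility enters only to make the dilation converge. Marginal fields survive the dilation, and every smooth equivariant function of them can occur. In Lorentzian signature such functions are more general than polynomial invariant theory suggests. Lists of counterterms for models with marginal tensor fields should therefore be drawn from \eqref{eq:main} or \eqref{eq:poly}, unless one of the conditions in Theorem~\ref{thm:main}(d) is imposed. Like~\cite{KMM}, we have not addressed the existence of Wick powers for particular field equations.

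\appendix
\section{Normal coordinates}
The following fact is classical; compare~\cite{ABP}.

\begin{lem}\label{lem:normal}
In normal coordinates at $x$, the Taylor coefficients of degree $r$ of $g$ and of $t_j$ are universal linear combinations of contractions, with $\eta$, of products of the tensors $\nabla^hR(x)$ and $\nabla^ht_j(x)$. Each product has total weight $r$ in the case of $g$, and $w_j+r$ in the case of $t_j$.
\end{lem}

\begin{proof}
Extend the frame at $x$ by parallel transport along radial geodesics. In this frame the components at $\exp_xv$ of any tensor field $S$ have Taylor series $\sum_h\frac1{h!}(\nabla^h_{v,\dots,v}S)(x)$.

Let $E(v)$ be the matrix of the coordinate vector fields in the same frame, with homogeneous Taylor terms $E_m(v)$ and $E_0=1$. The columns of $sE(sv)$ are Jacobi fields along $s\mapsto\exp_x(sv)$. Comparing powers of $s$ in the Jacobi equation $J''=R(v,J)v$ gives
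\[
m(m+1)E_m=\sum_{h=0}^{m-2}\frac1{h!}\,\mathcal R_h\,E_{m-2-h},\qquad \mathcal R_h\,w=(\nabla^h_{v,\dots,v}R)(v,w)v .
\]
By induction, $E_m$ is a universal expression of weight $m$. The coordinate components of $g$ and $t_j$ are obtained by inserting $E$ into each slot of their frame components, and the claim follows.
\end{proof}

\section{Invariant theory}
We use three published results. Let $H$ be a group acting completely reducibly on a real vector space $X$ and on its polynomials. By Hilbert's theorem the invariant polynomials have a finite generating set $p\colon X\to\R^b$.
\begin{itemize}
\item \textbf{Weyl}~\cite{Weyl}. For an orthogonal group, polynomial equivariant maps between tensor spaces are linear combinations of contractions with the metric. For a special orthogonal group the volume form is also needed.
\item \textbf{Schwarz}~\cite{Schwarz}. If $H$ is a compact Lie group, every smooth invariant is $\Sigma\circ p$ with $\Sigma\in C^\infty(\R^b)$.
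\item \textbf{Luna}~\cite{Luna}. Every smooth function that is constant on the fibers of $p$ is $\Sigma\circ p$ with $\Sigma\in C^\infty(\R^b)$. Every real-analytic invariant is a function of $p$.
\end{itemize}
Weyl's theorem applies to $G$, which is Zariski dense in the complex orthogonal or special orthogonal group. Tensor representations of $G$ are completely reducible because $G$ is closed under matrix transposition.

\begin{lem}\label{lem:inv}
Let $F\colon Z\to T'$ be a smooth $G$-equivariant map between sums of tensor spaces. Then
\[
F=\sum_\alpha\Sigma_\alpha(p_1,\dots,p_a)\,q_\alpha,\qquad \Sigma_\alpha\in C^\infty(\R^a),
\]
for finitely many scalars $p_i$ and tensors $q_\alpha$ built from $z$ and $u=e_0$. The vector $u$ is not needed if $F$ falls under one of the three cases of Theorem~\ref{thm:main}\textup{(d)}.
\end{lem}

\begin{proof}
We use Malgrange's reduction of equivariants to invariants~\cite{Poenaru}, which also appears in~\cite{KMM}. Let $H$ be the stabilizer of $u$ in $G$. It is the compact group $O(n-1)$ or $SO(n-1)$.

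Choose generators of the $H$-invariant polynomials on $Z\times T'^*$ that are homogeneous in the second variable $\theta$. Denote those of degree $0$ by $p_i(z)$, those of degree $1$ by $\langle\theta,q_\alpha(z)\rangle$, and the rest by $r_\gamma$. Schwarz's theorem gives
\[
\langle\theta,F(z)\rangle=\Sigma\big(p,\langle\theta,q\rangle,r\big).
\]
Differentiating in $\theta$ at $\theta=0$ yields $F=\sum_\alpha(\partial_\alpha\Sigma)(p,0,0)\,q_\alpha$. Every tensor splits into tensors on $u^\perp$. The metric of $u^\perp$ is $\eta+u\otimes u$, and its volume form is $\varepsilon$ contracted with $u$. By Weyl's theorem, $p_i$ and $q_\alpha$ are therefore built from $z$ and $u$.

In case 1, $G$ acts trivially on $Z$. So $F$ takes values in the $G$-invariant tensors, which have a basis built from $\eta$ (and $\varepsilon$), and we expand $F$ in that basis. In cases 2 and 3, repeat the argument above with $H=G$, using Luna's theorem in place of Schwarz's.
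\end{proof}

\end{document}
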